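\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

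\title{\bf Global minimality and nonlinear stability of all smooth periodic waves in the reduced Ostrovsky equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth periodic travelling waves of the quadratic and cubic reduced Ostrovsky equations are studied for arbitrary amplitudes. Johnson and Pelinovsky introduced a one-parameter family of Lyapunov functionals for these waves and proved its convexity under subharmonic perturbations when the amplitude is small. We find the exact interval of convexity for every amplitude, in closed form. For one parameter in this interval, we prove that the wave is the unique global minimizer per unit length, up to translation, among admissible functions of all periods. We also prove nonlinear stability of every wave, up to a slowly varying phase, with constants that do not depend on the period of the perturbation. The same estimate holds for localized perturbations, and it fails if the phase is replaced by a rigid translation.
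\end{abstract}

\section{Introduction}

When high-frequency dispersion is dropped from Ostrovsky's model \cite{O} of long waves in a rotating fluid, one obtains
\begin{equation}\label{quad}
(u_t+uu_x)_x=u.
\end{equation}
Its counterpart with cubic nonlinearity is
\begin{equation}\label{cub}
\Big(u_t+\frac12u^2u_x\Big)_x=u.
\end{equation}
Both equations are integrable. Each has a family of smooth periodic travelling waves, which starts at zero amplitude and ends at a peaked wave \cite{GHJ,JG}.

The smooth waves are spectrally stable to perturbations of their own period \cite{GeP,HSS}, while the peaked wave of \eqref{quad} is linearly unstable \cite{GeP2}. Subharmonic perturbations, whose period is $N$ times that of the wave, are not controlled by energy and momentum. Higher conserved quantities have supplied the missing control for the KdV equation \cite{DK}, the defocusing NLS equation \cite{GaP} and the Benjamin--Ono equation \cite{CGP}.

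For \eqref{quad} and \eqref{cub}, Johnson and Pelinovsky \cite{JP} combined energy, momentum and a Casimir functional into a functional $\Lambda_c$ with a free parameter $c$. For waves of small amplitude, they proved positivity of the second variation when $c$ lies in an interval $(c_-,c_+)$, and computed $c_\pm$ to first order in the amplitude. For larger waves they gave numerical evidence and raised the question of formulas for $c_\pm$. To our knowledge, theirs is the best result on subharmonic stability for these equations.

Stability arguments for fixed $N$ lose their force as $N\to\infty$. Bukieda and de Rijk \cite{BR} recently overcame the corresponding difficulty on the line. They proved stability of KdV cnoidal waves under localized perturbations by using a relative energy and a phase that depends on space and time. Their method takes as input the positivity of a second variation at all Floquet parameters.

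In this paper the restriction on the amplitude is removed, and the conclusion of \cite{JP} is strengthened in three ways.

First, we compute $c_\pm$ exactly. At the two endpoints the density of the second variation is a sum of squares, up to a total derivative. The use of such identities follows Gallay and Pelinovsky \cite{GaP}.

Second, we show that every smooth wave is a \emph{global} minimizer of one of the functionals $\Lambda_c$. The proof rests on a trace formula for the Lax operators of \cite{HW,SS}. It is in the spirit of the quasimomentum theory of Hill's operator \cite{MO} and of the variational description of multisolitons in \cite{KV}. For \eqref{quad} the Lax operator is a cubic string, whose positivity on a finite interval was exploited in \cite{LS}.

Third, we prove nonlinear stability uniformly in $N$, including $N=\infty$. The notion of stability and the relative energy are those of \cite{BR}. The coercivity argument here is pointwise, as in the classical field theory of the calculus of variations.

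Section 2 describes the waves and states the results. Sections 3, 4 and 5 treat the second variation, global minimality and nonlinear stability, respectively. Section 6 comments on what remains open.

\section{Main results for the equations (\ref{quad}) and (\ref{cub})}

We treat the two equations together and label them by an integer $n$:
\[
\begin{array}{llll}
n=3, & f(u)=u, & m(u)=1-3u_{zz} & \text{for \eqref{quad}},\\[2pt]
n=2, & f(u)=\frac12u^2, & m(u)=1-u_z^2 & \text{for \eqref{cub}}.
\end{array}
\]
In the coordinate $z=x-\gamma t$, with $\gamma>0$, they read
\begin{equation}\label{pde}
u_t+(f(u)-\gamma)u_z=w,\qquad w_z=u.
\end{equation}
Differentiation gives
\begin{equation}\label{transport}
m_t+(f(u)-\gamma)m_z+nf(u)_z\,m=0.
\end{equation}
We call $u$ \emph{admissible} if $m(u)>0$ everywhere. By \eqref{transport}, the flow preserves this property.

\subsection{Travelling waves}

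A smooth periodic wave is a nonconstant periodic solution of
\begin{equation}\label{wave}
W'=U,\qquad \rho U'=-W,\qquad \rho:=\gamma-f(U).
\end{equation}
This system has a first integral $I$. With $b:=\gamma^n-n!\,I$, we have
\begin{equation}\label{first}
W^2=\begin{cases}
2I-\gamma U^2+\frac23U^3=\gamma\rho^2-\frac23\rho^3-\frac13b,& n=3,\\[2pt]
2I-\gamma U^2+\frac14U^4=\rho^2-b,& n=2,
\end{cases}
\qquad m(U)=\frac{b}{\rho^n}.
\end{equation}
All smooth periodic waves satisfy $\rho>0$, $I>0$ and $b>0$ \cite[Lemma 1]{GeP}. By \eqref{wave}, the pair $(W,U)$ traces a regular simple closed curve, and $U'$ and $U''$ have no common zero.

After scaling and translation, $U$ is even and has minimal period $2\pi$. The speed then ranges over $(1,\pi^2/9)$ for $n=3$ and over $(1,\pi^2/8)$ for $n=2$ \cite{GHJ,JG}. \emph{We fix any one of these waves.} Constants implied by $\lesssim$ and $\asymp$ may depend on the wave and on $c$, but never on $N$.

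Put $\T_N=\R/2\pi N\mathbb{Z}$ and $\T_\infty=\R$. Perturbations are written as $u=U+v$, $w=W+\phi$, $v=\phi'$. The space $X_N^j=H^j\cap\dot H^{-1}$ consists of all $v=\phi'$ with $\phi\in H^{j+1}(\T_N)$, where $\phi$ has zero mean if $N<\infty$. Its norm is $\|\phi\|_{H^{j+1}}$.

\subsection{Conserved quantities}

For admissible periodic $u$, with $u$ and $w$ of zero mean, the conserved quantities are $Q=\int u^2dz$, $C=\int m^{1/n}dz$, and
\begin{align*}
E&=\int\Big(w^2+\frac{u^3}{3}\Big)dz, & H&=\int\frac{u_{zzz}^2}{m^{7/3}}\,dz && (n=3),\\
E&=\int\Big(w^2+\frac{u^4}{12}\Big)dz, & H&=\int\frac{u_{zz}^2}{m^{5/2}}\,dz && (n=2).
\end{align*}
The functionals of \cite{JP} are
\[
S=E-\gamma Q,\qquad R=C-\Gamma Q,\qquad \Lambda_c=S-cR,\qquad
\Gamma=\begin{cases}-b^{-2/3},&n=3,\\ -\frac12b^{-1/2},&n=2.\end{cases}
\]
The Euler--Lagrange equation of $S$, as a functional of $w$, is \eqref{wave}. The wave is also critical for $R$, as shown in \cite{JP}, and for a third functional.

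\begin{lemma}\label{critical}
The variational derivatives with respect to $u$ satisfy $C'(U)=2\Gamma U$ and $H'(U)=2\nu U$, where $\nu=\gamma b^{-(n+1)/n}$.
\end{lemma}

\begin{proof}
Use \eqref{wave} and \eqref{first}. For $n=3$ we have $(\rho^2)''=2U$, $C'(U)=-(m^{-2/3})''$, and
\[
H'(U)=-4\big[m^{-7/6}(m^{-1/6})''\big]''=b^{-4/3}(W^2-2\rho^3\rho'')''=b^{-4/3}(\gamma\rho^2-b)''.
\]
For $n=2$ we have $U''=-bU/\rho^3$, $C'(U)=(U'm^{-1/2})'=-b^{-1/2}W'$, and
\[
H'(U)=\big[2U'''m^{-5/2}+5U'(U'')^2m^{-7/2}\big]'=b^{-3/2}\big[(2\rho+U^2)W\big]'.\qedhere
\]
\end{proof}

\subsection{Second variation and global minimality}

We often use the parameter $s:=-c\Gamma$ in place of $c$. The quadratic part of $\Lambda_c(U+v)$ is $\delta^2\Lambda_c(v)=\int\cK_s\,dz$, where
\begin{equation}\label{K}
\cK_s=\cA+\frac sb\,\cB,\qquad \cA=\phi^2-\rho v^2,\qquad \cB=\rho^{2n-1}\big(v^{(n-1)}\big)^2-bv^2.
\end{equation}
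Define
\begin{equation}\label{cpm}
\begin{array}{lll}
s_\pm=\frac12\big(\gamma\pm\sqrt{6I/\gamma}\,\big), & c_\pm=(\gamma^3-6I)^{2/3}s_\pm & (n=3),\\[4pt]
s_\pm=\gamma\pm\sqrt{2I}, & c_\pm=2(\gamma^2-2I)^{1/2}s_\pm & (n=2).
\end{array}
\end{equation}
Note that $0<c_-<c_+$ for every wave.

\begin{theorem}\label{thm1}
The inequality $\delta^2\Lambda_c\ge0$ holds on $X_N^{n-1}$ for all $N\in\mathbb{N}$ if and only if $c\in[c_-,c_+]$. If $c\in(c_-,c_+)$, then
\[
\inf\big\{\delta^2\Lambda_c(v):\ v\in X_N^{n-1},\ \|v\|_{H^{n-1}}=1,\ \av{U',v}_{L^2}=0\big\}\asymp N^{-2}.
\]
\end{theorem}

\begin{remark}
A wave of small amplitude $a$ has $\gamma=1+O(a^2)$ and $I=\frac12a^2+O(a^4)$. Then \eqref{cpm} gives $c_\pm=\frac12\pm\frac{\sqrt3}{2}a+O(a^2)$ and $c_\pm=2\pm2a+O(a^2)$, respectively. These are the expansions in the two main theorems of \cite{JP}.
\end{remark}

The next result has no smallness assumption, and the period of the competitor is arbitrary.

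\begin{theorem}\label{thm2}
There is $c_*\in(c_-,c_+)$, given by \eqref{sstar}, such that for every $T>0$ and every admissible $u\in H^n(\R/T\mathbb{Z})$ of zero mean,
\[
\frac1T\Lambda_{c_*}(u)\ge\frac1{2\pi}\Lambda_{c_*}(U).
\]
The integrals are taken over $[0,T]$ and $[0,2\pi]$, respectively. Equality holds if and only if $u$ is a translate of $U$.
\end{theorem}

In particular, on every $\T_N$ with $N<\infty$, the translates of $U$ are the only minimizers of $E$ among admissible functions with the same $Q$ and $C$.

\subsection{Nonlinear stability}

The functional $\Lambda_c$ is not smooth on the space in which its second variation is coercive. Stability therefore needs a separate proof, even for fixed $N$.

\begin{theorem}\label{thm3}
There are $\delta_0,K>0$, depending only on the wave, with the following properties. Let $N\in\mathbb{N}\cup\{\infty\}$ and $v_0\in X_N^n$, and let $u$ solve \eqref{pde} with $u(0)=U+v_0$.
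\begin{itemize}
\item[(a)] If $\delta:=\|v_0\|_{X_N^n}\le\delta_0$, then $u$ is global and $u-U\in C(\R,X_N^n)$. There is a phase $\theta(z,t)$, with $\theta-z$ defined on $\T_N$, such that for all $t\in\R$,
\begin{equation}\label{stab}
\sum_{j=0}^{n+1}\big\|\partial_z^jw-W^{(j)}(\theta)\big\|_{L^2(\T_N)}+\|\theta_z-1\|_{L^2(\T_N)}\le K\delta.
\end{equation}
\item[(b)] If $u(0)$ is admissible and only $\delta:=\|v_0\|_{X_N^{n-1}}\le\delta_0$, the same holds with the sum restricted to $j\le2$.
\end{itemize}
\end{theorem}

Poincar\'e's inequality for $\theta-z$ turns \eqref{stab} into
\[
\inf_{z_0\in\R}\|u(t)-U(\cdot+z_0)\|_{H^n(z_1,z_1+L)}\lesssim L\delta,\qquad 1\le L\le2\pi N,\quad z_1,t\in\R.
\]
In case (b) this holds with $H^1$ in place of $H^n$. Taking $L=2\pi N$ shows that \emph{every smooth periodic wave is orbitally stable with respect to all subharmonic perturbations}. For estimates that are uniform in $N$, the variable phase is necessary.

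\begin{proposition}\label{nogo}
There is $K_1>0$ with the following property. Let $0<\delta\le\delta_0$ and $t_1>0$. For $N=\infty$ and for all sufficiently large $N$, there is $v_0$ with $\|v_0\|_{X_N^n}=\delta$ and
\[
\inf_{z_0\in\R}\|u(t_1)-U(\cdot+z_0)\|_{L^2(\T_N)}\ge(K_1^{-1}t_1-K_1)\,\delta.
\]
\end{proposition}

\section{Second variation for periodic waves of arbitrary amplitudes}

\subsection{General identities}

All forms in this section have smooth periodic coefficients. We write $\simeq$ for equality up to the $z$-derivative of a quadratic form in $\phi,\dots,\phi^{(n-1)}$. Set
\[
g=(\rho v)'+\phi,\qquad \psi=\rho Uv+W\phi,\qquad\text{so that}\quad \psi'=Ug.
\]
Both $g$ and $\psi$ vanish for $\phi=U$. From \eqref{wave} and \eqref{first},
\[
\Big(\frac WU\Big)'=\frac{2I}{\rho U^2}-\frac{f(U)}{n\rho},\qquad
\Big(\frac{W\phi^2}{U}\Big)'=\cA+\frac{\psi^2}{\rho U^2}.
\]
The form $W(\psi^2-2I\phi^2)/(2U)$ has smooth coefficients, because $U$ divides $W^2-2I$. Differentiating it gives
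\begin{equation}\label{IA}
I\cA\simeq W\psi g-\frac{f(U)}{2n\rho}\psi^2.
\end{equation}

Let $\kappa_0=\sqrt{8I}$ for $n=2$ and $\kappa_0=\sqrt{6\gamma I}$ for $n=3$. We claim that $U^2<\kappa_0$. At a maximum of $U^2$ we have $W=0$, so $\kappa_0^2-U^4$ equals $4\rho U^2$ for $n=2$ and $\rho U^2(3\gamma+U)$ for $n=3$. In the second case \eqref{first} and $b>0$ imply $U>-\gamma/2$. This proves the claim.

For $\kappa=\pm\kappa_0$ we may therefore define
\[
p=U^2+\kappa,\qquad d=g-\frac{2U'}{p}\psi,
\]
and $p$ has the sign of $\kappa$. There is a function $\phi_1$ for which
\begin{equation}\label{phi1}
\psi=p,\quad g=2U',\quad d=0,\qquad\text{and}\qquad \phi_1=\nu_1zU+P,
\end{equation}
with $\nu_1\in\R$ and $P$ periodic. Indeed, solve the linear equation $g=2U'$ with initial data such that $\psi=p$ at one point. Then $\psi=p$ everywhere. The increment of $\phi_1$ over a period solves $g=0$ and has zero Wronskian with $U$, so it is a multiple of $U$.

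\begin{proposition}\label{ends}
For $\kappa=\pm\kappa_0$, the density $\cK_{s_\mp}$ is equivalent under $\simeq$ to a positive definite form in $d$ if $n=2$, and in $(d,d')$ if $n=3$.
\end{proposition}

\subsection{Proof of Proposition \ref{ends} for equation (\ref{cub})}

Here $\rho\rho'=UW$ and $(UW)'=U^2-W^2/\rho$. Integration by parts gives
\[
\rho g^2\simeq\rho^3(v')^2+(W^2-\rho U^2-2\rho^2)v^2-2UW\phi v+\rho\phi^2.
\]
Add $\psi^2/(2\rho)$, and use $W^2=\rho^2-b$ and $-UW\phi v\simeq\frac12(UW)'\phi^2$. The result is
\begin{equation}\label{mid}
\cB+\gamma\cA\simeq\rho g^2+\frac{\psi^2}{2\rho}.
\end{equation}
Now add $4/\kappa$ times \eqref{IA}. Since $4(\rho U^2+W^2)=\kappa^2-U^4$,
\[
\cB+\Big(\gamma+\frac\kappa2\Big)\cA-\rho d^2\simeq
\frac{4U^2W}{\kappa p}\psi g+\Big(\frac{\kappa-U^2}{2\kappa\rho}-\frac{4W^2}{\rho p^2}\Big)\psi^2
=\Big(\frac{2UW}{\kappa p}\psi^2\Big)'.
\]
As $b/s_\mp=\gamma+\kappa/2$, we obtain $\cK_{s_\mp}\simeq(s_\mp/b)\rho d^2$. \qed

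\subsection{Proof of Proposition \ref{ends} for equation (\ref{quad})}

The assertion does not involve the value of the period and is invariant under the scaling $U(z)=\gamma\tilde U(z/\sqrt\gamma)$. In this subsection we therefore take $\gamma=1$. Then $|U|<1$, $|\kappa|<1$, $b=1-\kappa^2$, $b/s_\mp=2(1+\kappa)$, and
\[
\rho=1-U,\quad W=\rho\rho',\quad U=\rho\rho''+(\rho')^2,\quad 1+3\rho''=\frac b{\rho^3},\quad 3W^2=\kappa^2-3U^2+2U^3.
\]

\emph{Step 1: reduction to $\psi$ and $g$.} These relations give
\[
\xi:=\rho^2g'-2Wg+2\psi=\rho^3v''+\frac b\rho v.
\]
Expanding squares and integrating by parts, we find
\begin{align*}
\cB&\simeq\frac{\xi^2}{\rho}+2b\big[\rho(v')^2-(1+2\rho'')v^2\big],\\
\frac{g^2}\rho&\simeq\big[\rho(v')^2-(1+2\rho'')v^2\big]+\frac{(U-\rho)v^2+2\rho'\phi v+\phi^2}{\rho}.
\end{align*}
Subtracting $\psi^2/\rho^3=(Uv+\rho'\phi)^2/\rho$ from the last fraction leaves
\[
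-\rho v^2+2\rho'\phi v+\rho^{-1}\big(1-(\rho')^2\big)\phi^2\simeq\cA.
\]
Hence $\cB+2b\cA\simeq(\xi^2+2bg^2)/\rho-2b\psi^2/\rho^3$. Add $\mu$ times \eqref{IA}, where $\mu=12(1+\kappa)/\kappa$:
\begin{equation}\label{step1}
\cB+2(1+\kappa)\cA\simeq\frac{\xi^2+2bg^2}{\rho}+\mu W\psi g-\Big(\frac{2b}{\rho^3}+\frac{\mu U}{6\rho}\Big)\psi^2.
\end{equation}

\emph{Step 2: reduction to $d$.} Write $\psi=p\chi$. Then $p\chi'=Ud$, $g=d-2\rho'\chi$ and $\xi=\zeta+\xi_1\chi$, where
\[
\zeta=\frac{\rho^4}{p}\Big(\frac{pd}{\rho^2}\Big)',\qquad
\xi_1=-2\rho^2\rho''+4W\rho'+2p=2(1+\kappa)-\frac{2b}{\rho}.
\]
Substitute into \eqref{step1} and use
\[
\frac{2\xi_1\chi\zeta}{\rho}\simeq-\frac{2p}{\rho^2}\Big(\frac{\xi_1\rho^3}{p}\Big)'\chi d-\frac{2\xi_1\rho U}{p}d^2.
\]
The total coefficient of $\chi d$ is
\[
-\frac{2p}{\rho^2}\Big(\frac{\xi_1\rho^3}{p}\Big)'-\frac{8b\rho'}{\rho}+\mu Wp=U\rho'\Big[\mu(\rho U-\kappa)-\frac{4\xi_1\rho}{p}\Big].
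\]
Because $U\chi d=p\chi\chi'$, this term is equivalent to a smooth multiple of $\psi^2$. Thus, for some smooth periodic function $\omega$,
\begin{equation}\label{step2}
\cB+2(1+\kappa)\cA\simeq\frac{\zeta^2}\rho+V_0d^2+\omega\psi^2,
\end{equation}
where
\[
V_0=\frac{2b}\rho-\frac{2\xi_1\rho U}{p}=\frac{2(1+\kappa)(\kappa\rho^2-3W^2)}{\rho p}.
\]

We claim that $\omega=0$. Since $(\rho^5v'')''-bv=(\rho^2\xi)''-bg'$, the Euler--Lagrange equation of the left side of \eqref{step2} is
\[
(\rho^2\xi)'''-bg''=2(1+\kappa)g.
\]
The function $\phi_1$ solves it, because for $\phi_1$ we have $\xi=\xi_1$ and $g=-2\rho'=(\rho^2)'''$. The terms $\zeta^2/\rho+V_0d^2$ are also stationary at $\phi_1$, where $d\equiv0$. Hence so is $\omega\psi^2$, which means $(\omega p\rho U)'=\omega pW$. This implies $(\omega p\rho U^2)'=0$. As $U$ has zeros, and they are isolated, $\omega=0$.

\emph{Step 3: positivity.} If $\kappa<0$, then $p<0$ and $V_0>0$, which finishes this case. If $\kappa>0$, write $\zeta=\rho^2(pd)'/p-2Wd$ and integrate the cross term by parts:
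\[
\frac{\zeta^2}\rho+V_0d^2\simeq\frac{\rho^3}{p^2}\big((pd)'\big)^2+V_1d^2,\qquad
V_1=V_0+\frac{6W^2}\rho+2\rho U+\frac{8UW^2}{p}.
\]
Here
\[
\frac p2V_1=\rho(\kappa+\kappa^2+Up)-(3-U)W^2=\kappa(1-U^2)-\frac23\kappa^2U+U^2\Big(3-2U-\frac{U^2}3\Big).
\]
This is positive for $-1<U\le0$. For $0<U<1$, the inequalities $\kappa^2<\kappa<1$ bound it below by
\[
\kappa\Big[\Big(1-\frac23U-\frac13U^4\Big)+2U^2(1-U)\Big]>0.
\]
Hence $V_1>0$. \qed

\subsection{Proof of Theorem \ref{thm1}}

We first record the pointwise statement that is needed in Section 5.

\begin{corollary}\label{pointwise}
If $s\in(s_-,s_+)$, then $\cK_s\simeq\cP_s$, where
\[
\cP_s\asymp\psi^2+\sum_{j=0}^{n-2}\big(g^{(j)}\big)^2\asymp\sum_{j=0}^n\big(\phi^{(j)}-\alpha U^{(j)}\big)^2,\qquad
\alpha:=\frac{U\phi+U'\phi'}{U^2+(U')^2}.
\]
\end{corollary}

\begin{proof}
For $n=2$, the density $\cK_s$ is a combination of \eqref{mid}, with a positive weight, and one endpoint density, with a nonnegative weight.

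For $n=3$, it is a strict convex combination of the two endpoint densities, which gives a nonnegative form in $(\psi,g,g')$. Suppose that this form vanishes at a point. Then $d=d'=0$ there for both signs of $\kappa$. Subtraction gives $U'\psi=(U'\psi)'=0$, so $g=0$ and $U''\psi=0$. Therefore $\psi=0$, and then $g'=0$.

Finally, $\psi,g,\dots,g^{(n-2)}$ are $n$ independent linear forms in $(\phi,\dots,\phi^{(n)})$. Their common kernel is spanned by $(U,\dots,U^{(n)})$. This gives the second comparison.
\end{proof}

Nonnegativity for $c\in[c_-,c_+]$ follows from Proposition \ref{ends}, since $\cK_s$ is affine in $s$.

Let $s\notin[s_-,s_+]$ and fix $s_0\in(s_-,s_+)$. One endpoint $s_e$ lies strictly between $s_0$ and $s$. With $\nu_1$ and $P$ from \eqref{phi1} for this endpoint, take
\[
\phi=\nu_1N\sin(z/N)\,U+\cos(z/N)\,P.
\]
Then $\psi=p\cos(z/N)+O(N^{-1})$ and $d,d'=O(N^{-1})$. Hence $\int_{\T_N}\cK_{s_e}\lesssim N^{-1}$, whereas $\int_{\T_N}\cK_{s_0}\gtrsim N$ for large $N$. It follows that $\int_{\T_N}\cK_s<0$ for large $N$. Removing the mean of $\phi$ can only lower this integral.

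Let $s\in(s_-,s_+)$ and put $\eta_j=\phi^{(j)}-\alpha U^{(j)}$ for $0\le j\le n$. Differentiating $U\eta_0+U'\eta_1=0$ gives $|\alpha'|\lesssim|\eta|$. If $\bar\alpha$ is the mean of $\alpha$, Poincar\'e's inequality yields
\[
\|v-\bar\alpha U'\|_{H^{n-1}}^2\lesssim N^2\|\eta\|_{L^2}^2\lesssim N^2\,\delta^2\Lambda_c(v).
\]
For $v\perp U'$ we have $\|\bar\alpha U'\|_{L^2}\le\|v-\bar\alpha U'\|_{L^2}$, and the lower bound follows.

For the upper bound take $\phi=\cos(z/N)U$ with $N\ge2$. Then $v\perp U'$ and $\|v\|_{H^{n-1}}^2\asymp N$, while $\delta^2\Lambda_c(v)\lesssim N^{-1}$ by Corollary \ref{pointwise}. \qed

\section{Floquet exponents and global minimality}

In this section $u$ is as in Theorem \ref{thm2}. Brackets $\av{\cdot}$ denote the mean over $[0,T]$, and $\bar Q,\bar E,\bar C$ denote $Q/T,E/T,C/T$.

\subsection{The dominant Floquet exponent}

For $n=2$ let $(a_0,a_1)=(1+u',1-u')$ and $\varkappa=2$. For $n=3$ let $(a_0,a_1,a_2)=(1,1,m)$ and $\varkappa=\sqrt3$. The $a_j$ are positive $H^1$ functions with mean $1$ and product $m$. Extend them by $a_{j+n}=a_j$ and consider
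\begin{equation}\label{lax}
\varkappa y_j'=a_jy_{j+1},\qquad y_{j+n}=\lambda y_j.
\end{equation}
This is a system $\varkappa y'=Ay$ for $y=(y_0,\dots,y_{n-1})$. Its monodromy matrix $M(\lambda)$ is entire and has determinant $1$. We write its eigenvalues, the multipliers, as $e^{Tk/\varkappa}$ and call $k$ an exponent. Let $\ve=\lambda^{1/n}$ be the principal root.

\begin{lemma}\label{floquet}
For $\lambda\in\C\setminus(-\infty,0]$, one multiplier is simple and strictly larger in modulus than the others. It has an exponent $k(\lambda)$ which is analytic, is real for $\lambda>0$, and satisfies $k=\bar C\ve+O(1)$ uniformly. Near $\lambda=0$ this exponent is a convergent power series in $\ve$:
\begin{equation}\label{small}
k=\begin{cases}
\ve-\frac12\bar Q\ve^3+\frac12\bar E\ve^5+O(\ve^6),&n=2,\\[2pt]
\ve-\bar Q\ve^5+\bar E\ve^7+O(\ve^8),&n=3.
\end{cases}
\end{equation}
The other small exponents are obtained by multiplying $\ve$ by $n$-th roots of unity.
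\end{lemma}

\begin{proof}
\emph{Dominance.} For $\lambda>0$ the entries of $M$ are positive, and Perron's theorem applies. By conjugation it remains to treat $\Im\lambda>0$. We use an invariant complex cone; see \cite{Ru} for this idea in general.

The quantities $h_{j,l}=\Im(\bar y_jy_{j+l})$ satisfy $h_{j+n,l}=|\lambda|^2h_{j,l}$ and
\[
\varkappa h_{j,l}'=a_jh_{j+1,l-1}+a_{j+l}h_{j,l+1}\quad(0<l<n),\qquad h_{j,0}=0,\quad h_{j,n}=|y_j|^2\Im\lambda.
\]
No component of a nonzero solution vanishes on an interval. So if all $h_{j,l}$ with $0<l<n$ are nonnegative at $z=0$, they are all positive for $z>0$.

Let $\mathcal C\subset\mathbb{CP}^{n-1}$ be the set where they are all positive. Equivalently, the angles $\arg(y_{j+1}/y_j)$, $0\le j<n$, are positive and have sum $\arg\lambda$. Thus $\mathcal C$ is a domain in the chart $y_0\ne0$, and $M(\overline{\mathcal C})\subset\mathcal C$. Hence $M(\mathcal C)$ is a bounded domain in $\C^{n-1}$, which $M$ maps holomorphically into a compact subset of itself. By the Earle--Hamilton theorem \cite{EH}, the iterates of such a map converge to a fixed point. The convergence is locally uniform, so the eigenvalues of the derivative at that point have modulus less than $1$. These eigenvalues are the ratios of the other multipliers to the one at the fixed point.

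\emph{Uniform estimate.} The dominant Floquet solution stays in $\mathcal C$. Put
\[
e_0=1,\qquad e_{j+1}=e_ja_jm^{-1/n},\qquad Z=\sum_{j=0}^{n-1}e_j\ve^{-j}y_j.
\]
The terms of $Z$ lie in a sector of opening at most $\frac{n-1}{n}|\arg\lambda|\le\frac{2\pi}3$. Hence $|Z|$ is at least half the sum of their moduli. Moreover,
\[
\varkappa Z'=\ve m^{1/n}Z+\varkappa\sum_{j=0}^{n-1}e_j'\ve^{-j}y_j.
\]
So $k:=\varkappa\av{Z'/Z}$ is an analytic exponent, real for $\lambda>0$, with $|k-\bar C\ve|\le2\varkappa\av{\max_j|e_j'/e_j|}$.

\emph{Expansion at zero.} In the variables $\ve^{-j}y_j$, the monodromy matrix is analytic in $\ve$ and equals $1+\ve T\varkappa^{-1}(\Pi+O(\ve))$, where $\Pi$ is the cyclic shift. Since $\Pi$ has simple eigenvalues, only the coefficients in \eqref{small} remain to be found. We compute them for $\varkappa=1$; the general case follows on replacing $(k,\ve)$ by $(k/\varkappa,\ve/\varkappa)$.

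For $n=2$, the periodic function $r=(\ve y_0-y_1)/(\ve y_0+y_1)$ satisfies
\[
r'=\ve(u'-2r+u'r^2),\qquad k=\ve(1-\av{u'r}).
\]
Therefore $r=\ve u-2\ve^2w+\ve^3r_3+\ve^4r_4+O(\ve^5)$, with $r_3'=4w+u^2u'$ and $r_4'=-2r_3-4wuu'$. Integration by parts gives $\av{u'r}=2\bar Q\ve^2-8\bar E\ve^4+O(\ve^5)$.

For $n=3$, substitute $y_0=e^{kz}(1+\chi)$, with $\av\chi=0$, into $y_0'''=\lambda my_0$. If $P_0$ removes the mean, then
\[
k^3/\lambda=1-3\av{u''\chi},\qquad \chi=-3\lambda GP_0\big[u''(1+\chi)\big],
\]
where, on functions of zero mean,
\[
G=\big((\partial+k)^3-\lambda\big)^{-1}=\partial^{-3}-3k\partial^{-4}+6k^2\partial^{-5}+(\lambda-10k^3)\partial^{-6}+O(\ve^4).
\]
Iterating once and using $\av{w^2u''}=\av{u^3}$, we get
\[
k^3/\lambda=1+9\lambda\av{u''Gu''}+27\lambda^2\av{w^2u''}+O(\ve^7)=1-27\bar Q\ve^4+81\bar E\ve^6+O(\ve^7).
\]
After rescaling, these formulas give \eqref{small}.
\end{proof}

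For $\Im\lambda>0$ define
\begin{equation}\label{labels}
k_1=k(\lambda),\qquad
\begin{cases}k_2=-k_1,&n=2,\\ k_3=-k(-\lambda),\quad k_2=-k_1-k_3,&n=3.\end{cases}
\end{equation}
For $n=3$, taking the adjoint of the scalar equation for $y_0$ changes the sign of $\lambda$. Hence $k_3$ belongs to the strictly smallest multiplier, and \eqref{labels} lists all the exponents.

The multipliers have Puiseux expansions at each point, so the $k_j$ extend continuously to the real axis. On the negative half-axis, $k_1+k_2$ is real. Write
\[
(k_1-k_2)(-\tau+i0)=\ell(\tau)+i\vartheta(\tau),\qquad \tau>0.
\]

\begin{lemma}\label{monotone}
We have $\ell\ge0$, and $\vartheta$ is nondecreasing. Outside a discrete set of $\tau$, either the multipliers are real and simple and $\vartheta$ is locally constant, or $\ell=0$ and $\vartheta'>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{floquet}, $\Re(k_1-k_2)>0$ in the upper half-plane, and the discriminant of $M$ is not identically zero. Away from its zeros, the first two multipliers are either real or nonreal and conjugate. In the first case $\vartheta\in(\pi\varkappa/T)\mathbb{Z}$. In the second case $\ell=0$ on a neighbourhood, so Hopf's lemma and the Cauchy--Riemann equations give $\vartheta'>0$.
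\end{proof}

\subsection{A trace formula adapted to the wave}

We pair the exponents of $u$ with the roots $\Omega$ of
\begin{equation}\label{curve}
\Omega^2-2\gamma=\lambda^{-1}+b\lambda\quad(n=2),\qquad
\Omega^3-3\gamma\Omega=\lambda^{-1}+b\lambda\quad(n=3).
\end{equation}
Since $0<b<\gamma^n$, multiple roots occur only for real $\lambda$. For $\lambda>0$ there is exactly one positive root, and it is simple. It extends to an analytic function $\Omega(\lambda)$ on $\C\setminus(-\infty,0]$, with
\begin{equation}\label{Omega}
\Omega=\ve^{-1}+\gamma\ve-(n-1)I\ve^{2n-1}+O(\ve^{2n})\quad(\lambda\to0),\qquad
\Omega=b^{1/n}\ve+O(1)\quad(\lambda\to\infty).
\end{equation}
Define the roots $\Omega_j$ from $\Omega$ by the rule \eqref{labels}.

For $\lambda=-\tau<0$, all roots are real and simple exactly when
\[
\tau\in J:=(\tau_-,\tau_+),\qquad \tau_\pm^{-1}=\gamma^{n/2}\mp\sqrt{n!\,I}.
\]
For $\tau\notin\overline J$, the roots $\Omega_1$ and $\Omega_2$ are nonreal and conjugate. Set
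\[
\varpi(\tau)=\tau^{-3}\,|(\Omega_1-\Omega_2)(-\tau+i0)|,\qquad \sigma(\tau)=\tau\,\Omega(\tau)^{n-2}.
\]
The function $\sigma$ is strictly increasing, and $\sigma(\tau_\pm)=1/s_\mp$. For $n=2$ this is immediate. For $n=3$ it follows from $1=3\gamma\tau^2\sigma^{-2}+(\tau^2+b\tau^4)\sigma^{-3}$ and $\Omega(\tau_\pm)=2\sqrt\gamma$.

\begin{proposition}\label{trace}
Let $s\in[s_-,s_+]$. Put $h_s=2I-2s\gamma$ for $n=2$ and $h_s=2I-s\gamma^2$ for $n=3$. Then
\begin{equation}\label{traceformula}
\frac{\Lambda_c(u)}T-h_s=\frac1{n\pi}\int_{(0,\infty)\setminus J}\ell\,|s\sigma-1|\,\varpi\,d\tau+\frac1{n\pi}\int_J\vartheta\,(s\sigma-1)\,\varpi\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
In the upper half-plane consider
\[
\Phi=\sum_{j=1}^nk_jq_j,\qquad q_j=\lambda^{-3}\Omega_j+s\lambda^{-2}\Omega_j^{n-1}.
\]
Near zero the sum runs over all $n$-th roots of $\lambda$. So $\Phi$ is meromorphic there, with real Laurent coefficients. By Lemma \ref{floquet} and \eqref{Omega},
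\[
\begin{array}{lll}
\operatorname{Res}_0\Phi=\bar E-(\gamma+s)\bar Q-h_s, & \lim_{\lambda\to\infty}\lambda\Phi=2sb^{1/2}\bar C & (n=2),\\[3pt]
\operatorname{Res}_0\Phi=3\big[\bar E-(\gamma+s)\bar Q-h_s\big], & \lim_{\lambda\to\infty}\lambda\Phi=3sb^{2/3}\bar C & (n=3).
\end{array}
\]
The limits are uniform in $\arg\lambda$. Cauchy's theorem on upper half-annuli gives
\[
\operatorname{Res}_0\Phi-\lim_{\lambda\to\infty}\lambda\Phi=\frac1\pi\int_\R\Im\Phi(\lambda+i0)\,d\lambda.
\]
For $n=2$, $\Im\Phi$ vanishes on $\lambda>0$. For $n=3$ it is even, because $\Phi(-\bar\lambda)=-\overline{\Phi(\lambda)}$. Since $\Lambda_c=E-(\gamma+s)Q-cC$, in both cases
\[
\frac{\Lambda_c(u)}{T}-h_s=\frac{2}{n\pi}\int_0^\infty\Im\Phi(-\tau+i0)\,d\tau.
\]
At $\lambda=-\tau$ the quantities $k_1+k_2$, $q_1+q_2$ and, for $n=3$, $k_3q_3$ are real. Hence
\[
2\Im\Phi=\Im\big[(k_1-k_2)(q_1-q_2)\big]=\tau^{-3}(s\sigma-1)\Im\big[(\ell+i\vartheta)(\Omega_1-\Omega_2)\big].
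\]
By \eqref{Omega}, the argument of $\Omega_1-\Omega_2$ is $-\pi/2$ for $\tau<\tau_-$. It increases by $\pi/2$ each time $\lambda$ passes leftwards above one of the square-root branch points $-\tau_\pm$. So it is $0$ on $J$ and $\pi/2$ for $\tau>\tau_+$. Finally, $s\sigma<1$ for $\tau<\tau_-$ and $s\sigma>1$ for $\tau>\tau_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

For $s\in(s_-,s_+)$, let $\tau_s\in J$ be the zero of $s\sigma-1$. By Lemma \ref{monotone}, $(\vartheta-\vartheta(\tau_s))(s\sigma-1)\ge0$. Hence \eqref{traceformula} gives
\begin{equation}\label{lower}
\frac{\Lambda_c(u)}T\ge h_s+\frac{\vartheta(\tau_s)}{n\pi}\int_J(s\sigma-1)\,\varpi\,d\tau.
\end{equation}
Equality holds if and only if
\begin{equation}\label{onegap}
\ell=0\ \text{ outside }J\qquad\text{and}\qquad \vartheta\ \text{ is constant on }J.
\end{equation}
This condition does not involve $s$. Now choose
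\begin{equation}\label{sstar}
s_*=\frac{\int_J\varpi\,d\tau}{\int_J\sigma\varpi\,d\tau}\in(s_-,s_+),\qquad c_*=-\frac{s_*}{\Gamma}.
\end{equation}
The integral in \eqref{lower} then vanishes, so $\Lambda_{c_*}(u)/T\ge h_{s_*}$. It remains to show that \eqref{onegap} holds exactly for the translates of $U$.

\emph{The wave satisfies \eqref{onegap}.} For $u=U$ and $n=2,3$, respectively, put
\[
B=\begin{pmatrix}U&\rho-W+\lambda^{-1}\\ \lambda(\rho+W)+1&-U\end{pmatrix},\qquad
B=\begin{pmatrix}-\sqrt3\rho'&\rho&\lambda^{-1}\\ 1&0&\rho\\ \lambda b\rho^{-2}&1&\sqrt3\rho'\end{pmatrix}.
\]
By \eqref{wave} and \eqref{first}, $\varkappa B'=AB-BA$, and the characteristic equation of $B$ is \eqref{curve}. Thus $B(0)$ commutes with $M$.

Let $\lambda=-\tau$. For $\tau\in J$, the real matrix $B(0)$ has simple real eigenvalues. So all multipliers are real, and $\vartheta$ is constant on $J$. For $\tau\notin\overline J$, it has two simple nonreal eigenvalues. Their conjugate eigenvectors give two multipliers of equal modulus. For $n=3$ neither can be the strictly smallest one. Hence $\ell=0$.

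\emph{Uniqueness.} Suppose that $u$ satisfies \eqref{onegap}. By Lemma \ref{monotone}, its multipliers at $-\tau_s$ are real and simple for all $s$ in some interval. Fix such an $s$ and a smooth $T$-periodic $v$ of zero mean.

For small $\epsilon$, the multipliers of $u+\epsilon v$ at $-\tau_s$ remain real and simple. The number $\vartheta(\tau_s)=2\Im k(-\tau_s+i0)$ is continuous in $\epsilon$. Indeed, it is found by continuing the logarithm of a simple eigenvalue along an arc from $1$ to $-\tau_s$ in the upper half-plane. It takes discrete values, so it is constant for small $\epsilon$.

Since \eqref{lower} is an equality at $\epsilon=0$, the function $u$ is critical for $\Lambda_c$. This holds for an interval of $c$, so $u$ is critical for both $S$ and $R$. Criticality for $S$ makes $u$ a stationary solution of \eqref{pde}. By \eqref{transport}, $(\gamma-f(u))^nm(u)$ is a constant $\tilde b$. Evaluation at a zero of $u$ shows that $\tilde b>0$, so $\gamma-f(u)>0$ everywhere. Also $u\not\equiv0$, since for $u\equiv0$ we have $k=\ve$ and $\vartheta$ is strictly increasing.

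Thus $u$ is a smooth periodic wave with speed $\gamma$ and invariant $\tilde b$. Lemma \ref{critical}, whose proof does not use the period, and criticality for $R$ give $\tilde b=b$. So $(w,u)$ and $(W,U)$ lie on the same orbit of \eqref{wave}. \qed

\section{Nonlinear stability uniformly in the period}

\subsection{Relative energies}

The perturbation satisfies
\begin{equation}\label{veq}
v_t=\phi-\partial_z\cN,\qquad \cN(z,v)=\int_{U(z)}^{U(z)+v}(f(y)-\gamma)\,dy=-\rho v+O(v^2).
\end{equation}
The operator $\partial_z^{-1}$ generates a unitary group of Fourier multipliers, so it drops out of every $H^j$ energy estimate. The standard theory of quasilinear hyperbolic equations \cite{Ka} therefore applies; see also \cite{SSK}. It gives a unique local solution in $H^n$, continuous dependence, persistence of regularity, and continuation as long as $\|v\|_{W^{1,\infty}}$ stays bounded. Duhamel's formula
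\begin{equation}\label{duhamel}
\phi(t)=e^{t\partial_z^{-1}}\phi(0)-\int_0^te^{(t-t')\partial_z^{-1}}\cN(t')\,dt',
\end{equation}
with the mean of $\cN$ removed if $N<\infty$, transfers these statements to $X_N^n$.

Let $\cL(w,\dots,w^{(r)})$, $r\ge2$, be the density of a linear combination of $S$, $R$ and $H-\nu Q$. Substitute $w^{(j)}=W^{(j)}(\theta)+\eta_j$, and write $\eta=(\eta_0,\dots,\eta_r)$ and $\hat\eta=(\eta_0,\dots,\eta_{r-1})$. Taylor's formula reads
\[
\cL=\cL_0(\theta)+\cL_1(\theta;\eta)+\cL_2(\theta;\eta)+\cR(\theta;\eta),
\]
where $\cL_j$ is homogeneous of degree $j$ in $\eta$. Introduce the operators
\[
D=\partial_\theta+\sum_{j\ge0}\eta_{j+1}\partial_{\eta_j},\qquad Y=\sum_{j\ge0}U^{(j)}(\theta)\,\partial_{\eta_j}.
\]
The operator $D$ commutes with $Y$ and with $\partial_\theta$. Since the wave is critical, $\cL_1=DF_1$ for a linear form $F_1(\theta;\hat\eta)$ with periodic coefficients. The \emph{relative energy} is
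\[
\cE(v)=\int_{\T_N}(\cL_2+\cR)\big(z;\phi,\dots,\phi^{(r)}\big)\,dz.
\]

\begin{lemma}\label{conserved}
For every $N\le\infty$, $\cE$ is constant along admissible solutions with $v\in X_N^n$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\phi\in H^\infty$. For $S$, the relative density is $\phi^2+2\int_0^v\cN(z,y)\,dy$. By \eqref{duhamel} and \eqref{veq}, the time derivative of its integral is
\[
-2\int\cN\phi\,dz+2\int\cN(\phi-\partial_z\cN)\,dz=0.
\]

The densities of $C$, $Q$ and $H$ obey local conservation laws. Indeed, $\cL_t+((f(u)-\gamma)\cL)_z$ equals $0$ for $C$ and $(w^2)_z+u^2f(u)_z$ for $Q$. For $H$ it equals $(\frac23m^{-1/3}+\frac13m^{2/3})_z$ if $n=3$ and $(2m^{-1/2})_z$ if $n=2$.

So for $R$ and $H-\nu Q$ we have $\cL_t=\mathcal J_z$, where $\mathcal J$ is a function of $w$ and its derivatives which is constant on the wave. Hence $\partial_t(\cL_2+\cR)=\partial_z(\mathcal J-\partial_tF_1)$. By Lemma \ref{critical}, $F_1$ involves only $v$ and its derivatives. Therefore $\mathcal J-\partial_tF_1$ is periodic if $N<\infty$, and has equal limits at $\pm\infty$ if $N=\infty$.
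\end{proof}

The next lemma allows us to evaluate $\cE$ with any phase. All its forms have smooth periodic coefficients.

\begin{lemma}\label{phase}
There is a quadratic form $F_2(\theta;\hat\eta)$ such that $\cP:=\cL_2-DF_2$ satisfies $Y\cP=0$. Take any such $F_2$. Let $\theta(z)$ be a $C^1$ function such that $\theta-z$ is $2\pi N$-periodic, or tends to zero at infinity if $N=\infty$. Then, with $\eta_j=w^{(j)}-W^{(j)}(\theta)$,
\begin{equation}\label{identity}
\cE(v)=\int_{\T_N}\big[\cP+\cR-(\theta_z-1)\,\partial_\theta F_2\big](\theta;\eta)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\theta\cL=Y\cL$. The terms of degree zero show that $h:=\cL_0-YF_1$ is constant. The terms of degree one give $Y\cL_2=D\partial_\theta F_1$, so
\[
Y\cP=D(\partial_\theta F_1-YF_2).
\]
The operator $D$ is injective on linear forms, as one sees from the $\eta_j$ of highest index. Hence $Y\cP=0$ is equivalent to $YF_2=G$, where $G:=\partial_\theta F_1$. With $\alpha=(U\eta_0+U'\eta_1)/(U^2+(U')^2)$ we have $Y\alpha=1$, and one solution is $F_2=\alpha G-\frac12\alpha^2YG$.

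Let $F=F_0(\theta)+F_1+F_2$, where $F_0'=\cL_0-h$. Then $\cL=h+DF+\cP+\cR$ and $(\partial_\theta-Y)F=\partial_\theta F_2$. Since
\begin{equation}\label{etaprime}
\partial_z\eta_j=\eta_{j+1}-(\theta_z-1)U^{(j)}(\theta),
\end{equation}
we have $\frac d{dz}=D+(\theta_z-1)(\partial_\theta-Y)$. So the integrand in \eqref{identity} equals $\cL-h-\frac d{dz}F$.

Compare this with the same formula for the phase $\theta=z$, whose integral is $\cE(v)$. The difference of the two functions $F$ is periodic, or tends to zero at infinity. The two integrals therefore agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

As long as $(w,u)(z,t)$ is uniformly close to the curve $(W,U)$, let $(W,U)(\theta(z,t))$ be the nearest point of that curve. Choose the continuous lift with $\theta(z,0)$ close to $z$. By continuity in $t$, the function $\theta-z$ remains periodic, or continues to vanish at infinity. We have
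\begin{equation}\label{orth}
U(\theta)\eta_0+U'(\theta)\eta_1=0,\qquad |\theta_z-1|\lesssim|\eta_0|+|\eta_1|+|\eta_2|.
\end{equation}
The inequality follows by differentiating the equality and using \eqref{etaprime}.

Fix $c\in(c_-,c_+)$. The form $\cP_s$ of Corollary \ref{pointwise} satisfies $Y\cP_s=0$, so it may be used in Lemma \ref{phase}. Under \eqref{orth}, $\cP_s\gtrsim\eta_0^2+\dots+\eta_n^2$. The last term in \eqref{identity} is always $O(|\hat\eta|^2|\eta|)$.

\emph{Case (a).} The data are admissible if $\delta_0$ is small. Take $r=n+1$ and the functional $\Lambda_c+\epsilon(H-\nu Q)$. Then $\cP=\cP_s+\epsilon\cP_H$, where $\cP_H$ is provided by Lemma \ref{phase}. The coefficient of $\eta_{n+1}^2$ in $\cP_H$ is positive. So for a fixed small $\epsilon>0$, we have $\cP\gtrsim|\eta|^2$ under \eqref{orth}. Since $\cL$ is quadratic in its highest derivative, $|\cR|\lesssim|\hat\eta||\eta|^2$ for small $\hat\eta$. Put $e(\eta)=|\eta|^2$. For a suitable $\epsilon_0>0$, we obtain
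\begin{equation}\label{coercive}
\int_{\T_N}e(\eta)\,dz\lesssim\cE(v)\qquad\text{whenever }\|\hat\eta\|_{L^\infty}\le\epsilon_0.
\end{equation}

\emph{Case (b).} Take $r=n$, the functional $\Lambda_c$, and $e(\eta)=|\hat\eta|^2+\min(|\eta_n|,\eta_n^2)$. The derivative $w^{(n)}$ enters $\cL$ only through $-cm^{1/n}$, which has positive second derivative on the admissible range. Its first-order Taylor remainder $\beta$ at the wave satisfies $\beta\asymp\min(|\eta_n|,\eta_n^2)$ on that whole range.

Choose $\epsilon_1$ so small that $\cP_s$ dominates the cubic terms in \eqref{identity} when $|\hat\eta|,|\eta_n|\le\epsilon_1$. Where $|\eta_n|>\epsilon_1$, the integrand is $\beta+O(|\hat\eta||\eta|)$ with $\beta\gtrsim\epsilon_1|\eta_n|$. Taking $\epsilon_0$ much smaller than $\epsilon_1$ gives \eqref{coercive} again.

\emph{Conclusion.} In both cases the definition of $\cE$ gives $\cE(v_0)\lesssim\delta^2$. By Lemma \ref{conserved} and \eqref{coercive}, $\int e(\eta)\,dz\lesssim\delta^2$ as long as $\|\hat\eta\|_{L^\infty}\le\epsilon_0$. By \eqref{etaprime} and \eqref{orth}, $|\partial_z\hat\eta|\lesssim|\eta|$. Hence
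\[
\|\hat\eta\|_{L^\infty}\lesssim\sup_{z_1}\int_{z_1}^{z_1+1}|\eta|\,dz\lesssim\delta+\delta^2.
\]
For small $\delta_0$, this keeps $\|\hat\eta\|_{L^\infty}$ below $\epsilon_0/2$. By continuity, the bounds hold throughout the lifespan of the solution. Together with admissibility they control $\|v\|_{W^{1,\infty}}$, so the solution is global.

The estimates of the theorem follow from $\int e(\eta)\,dz\lesssim\delta^2$ and \eqref{orth}. In case (b) with $n=2$ we also use $|\eta_2|\le2$. No constant depends on $N$. \qed

\subsection{Proof of Proposition \ref{nogo}}

Let $\cM y=y+\rho y''$, so that $\cM W=0$. We first show that every periodic solution of $\cM y=0$ is a multiple of $W$. For $\phi=y'$ we have $g=0$, and $\psi=Wy'-W'y$ is constant. Also $\int\cA\,dz=\int\phi g\,dz=0$ over a period, so \eqref{IA} gives $\psi^2\int f(U)\rho^{-1}dz=0$. This integral is positive; for $n=3$ it equals $\int U^2(\gamma\rho)^{-1}dz$. Hence $\psi=0$, as claimed.

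Since $\int UW\rho^{-1}dz=0$, the Fredholm alternative gives a periodic $\Upsilon$ with $\cM\Upsilon=U$.

Fix an even nonzero $\chi\in C_c^\infty(-1,1)$ and put $\chi_L=\chi(\cdot/L)$, with $1\ll L\le N$. Let $v_0$ be the positive multiple of $(\chi_LW)'$ with norm $\delta$. By Theorem \ref{thm3}, $v$ is global and bounded. The $L^2$ energy estimate for \eqref{veq} gives $\|v(t)\|_{L^2}\le\delta e^{K_2t}$ for $t\ge0$, with $K_2$ depending only on the wave. For a test function $y$, \eqref{veq} also gives
\[
\frac d{dt}\int vy'\,dz=-\int v\,\cM y\,dz+O\big(\|v\|_{L^2}^2\|y''\|_{L^\infty}\big).
\]
Apply this to $A_0=\int v(\chi_LW)'dz$ and $A_1=\int v(\chi_L\Upsilon)'dz$. The functions $\cM(\chi_LW)$ and $\cM(\chi_L\Upsilon)-(\chi_LW)'$ are $O(L^{-1/2})$ in $L^2$. So on $[0,t_1]$,
\[
\dot A_0=O(1),\qquad \dot A_1=-A_0+O(1),
\]
uniformly in $L$ and $N$. On the other hand, $A_0(0)\asymp\delta L^{1/2}$ and $|A_1|\lesssim L^{1/2}\|v\|_{L^2(-L,L)}$. For large $L$ it follows that $\|v(t_1)\|_{L^2(-L,L)}\ge(K_1^{-1}t_1-K_1)\delta$.

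Fix this $L$. Any translation that does at least as well as $z_0=0$ satisfies $\|U-U(\cdot+z_0)\|_{L^2(\T_N)}\le2\delta e^{K_2t_1}$. By periodicity, the norm of this difference on $(-L,L)$ tends to zero as $N\to\infty$, and it vanishes if $N=\infty$. Increasing $K_1$ by one completes the proof. \qed

\section{Discussion}

The trace formula explains why $c_\pm$ are algebraic in $\gamma$ and $I$. The map $c\mapsto\tau_s$ identifies the interval of convexity with the gap $J$ in the Lax spectrum of the wave. The endpoints are thus obtained twice, from the identities of Section 3 and from the branch points of \eqref{curve}. The value $c_*$ is the one at which the lower bound \eqref{lower} stops depending on the rotation number $\vartheta$.

For the KdV equation, a bound of order $\delta(1+t)^{1/2}$ on the $L^2$ norm of the phase was conjectured in \cite{BR}. Proposition \ref{nogo} shows that for \eqref{quad} and \eqref{cub} no such bound holds uniformly over data of norm $\delta$.

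Two questions are left open. Theorem \ref{thm2} holds for large data, but Theorem \ref{thm3} requires a small perturbation, and we have not proved a large-data version of \eqref{coercive} that is uniform in $N$. Also, $c_\pm\to0$ as the wave approaches the peaked one, and we have not tracked how $\delta_0$ and $K$ behave in this limit.

\end{document}
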